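\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\epsilon}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\be}{\bm{e}}
\newcommand{\et}{\bm{e}_{\rm t}}
\newcommand{\X}{\bm{X}}
\newcommand{\W}{\bm{W}}
\newcommand{\p}{\partial}
\newcommand{\SB}{^{\rm SB}}
\newcommand{\tip}{{\rm tip}}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
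\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Sharp convergence rates in a hierarchy of blood vessel models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the error made when the 3D-3D Darcy--Stokes model of perfusion around a vessel of radius $\eps$ is replaced by the 3D-1D Darcy--Poiseuille model. Ohm and Strikwerda bounded this error by $C\eps^{1/6}\abs{\log\eps}$. We show that it is asymptotic to a positive multiple of $\eps\abs{\log\eps}^{-1}$ inside the vessel and of $\eps\abs{\log\eps}^{-3/2}$ outside, and we identify both constants. The leading error comes from the inlet rather than the degenerate free end, and a Robin condition at the inlet reduces it to $O(\eps^{3/2})$. For the 1D Green's function model we obtain the exact rate $\eps^{1/2}\abs{\log\eps}^{-1}$ for the velocity, and the rate $\eps$, sharp up to logarithms, for the pressures. The method also applies to a vessel crossing a bounded tissue.
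\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the accuracy of reduced models for blood perfusion around a thin, permeable vessel. In \cite{OS1,OS2}, Ohm and Strikwerda set up three descriptions of this process: a 3D-3D Darcy--Stokes system, a 3D-1D Darcy--Poiseuille system, and a 1D Green's function model. Their vessel has maximum radius $\eps$ and closes off at a free end inside the tissue. They prove that the two reduced models differ by $O(\eps^{1/2}\abs{\log\eps})$ \cite[Theorem 1.3]{OS1}, and that each differs from the 3D-3D system by $O(\eps^{1/6}\abs{\log\eps})$ \cite[Theorems 1.4 and 1.6]{OS2}. They attribute the exponent $1/6$ to the free end, and they leave open the case of a bounded tissue, where no explicit Green's function is available. We know of no later improvement of these bounds.

Here we find the leading term of the 3D-3D to 3D-1D error, for the same models and under no additional hypotheses. The free end turns out not to contribute to it. What matters is that Poiseuille flow exerts a shear stress on each cross section, while the 3D-3D system prescribes a purely normal stress at the inlet. The resulting boundary layer lowers the resistance of the vessel, as if it were shorter by a universal multiple of its inlet radius.

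Several parts of this picture have precedents for impermeable pipes. Stress-driven flow and its convergence to Poiseuille flow in thin domains are studied in \cite{Fab,FMTW}, and curved pipes of variable radius in \cite{GKN}. The idea of encoding a boundary layer in an effective length appears in the work of Kozlov and Nazarov on junctions \cite{KN}. Modeling errors for 3D-1D reductions of scalar diffusion problems are estimated in \cite{LZ,HZ}. From \cite{OS2} we take the weak formulations, the use of a Poiseuille ansatz, and the division of the vessel into pieces as long as they are wide (see also \cite{MOS}). The proofs below do not rely on the quantitative estimates of \cite{OS1,OS2}.

\subsection{Setup}
The tissue is $\R^3_+=\{z>0\}$. The centerline is a $C^3$ curve $\X(s)$, $0\le s\le1$, parameterized by arclength, such that $\X(0)\in\{z=0\}$, $\X_s(0)=\be_z$, and
\[
\abs{\X(s_1)-\X(s_2)}\ge c\abs{s_1-s_2}\,,\qquad \X(s)\cdot\be_z\ge cs\,.
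\]
The radius is $\eps a(s)$, where $a\in C^2[0,1)$, $0<a\le 1$, and, for some $\delta>0$,
\begin{equation}\label{eq:radius}
c(1-s)\le a^2\le C(1-s)\,,\qquad \abs{aa'}+\abs{a^3a''}\le C\,,\qquad aa'\le -c\ \text{ on }[1-\delta,1)\,.
\end{equation}
The function $a$ may depend on $\eps$, provided these constants do not. For small $\eps$, every radius that is admissible in the sense of \cite[Definition 1.1]{OS2} satisfies \eqref{eq:radius}. Only the last condition needs checking. Near $s=1$ such a radius has $a^2=1-s^2+O(\eps^2(1-s))$ and $\abs{(a^2)''}\le C/(1-s)$, so Taylor's formula with step $\eps(1-s)$ gives $(a^2)'=-2s+O(\eps)$.

The vessel $\V_\eps$ is the union over $0<s<1$ of the open disks of radius $\eps a(s)$ centered at $\X(s)$ and normal to $\X_s(s)$. Its wall is $\Gamma_\eps$, its inlet is $B_\eps=\overline{\V_\eps}\cap\{z=0\}$, and its exterior is $\Omega_\eps=\R^3_+\setminus\overline{\V_\eps}$. The unit normal $\bn$ points out of $\V_\eps$. We write $dS=\J\,d\theta\,ds$ on $\Gamma_\eps$, where $\theta$ is the angle around the centerline.

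\subsection{The models}
Fix $\mu,\kappa,\zeta>0$ and an inlet pressure $p_0\in\R$. Let $\E(\bv)$ be the symmetric part of $\nabla\bv$, and let $\Sigma^\eps=2\mu\E(\bu^\eps)-p^\eps{\bf I}$. The 3D-3D system is
\begin{equation}\label{eq:3D3D}
\begin{aligned}
&-\mu\Delta\bu^\eps+\nabla p^\eps=0\,,\quad \div\bu^\eps=0\ \text{ in }\V_\eps\,,\qquad \Delta q^\eps=0\ \text{ in }\Omega_\eps\,,\\
&\bu^\eps\cdot\bn=-\zeta\eps^4\p_{\bn}q^\eps=-\kappa\eps^3\big(\Sigma^\eps\bn\cdot\bn+q^\eps\big)\,,\quad \bu^\eps=(\bu^\eps\cdot\bn)\bn\ \text{ on }\Gamma_\eps\,,\\
&\Sigma^\eps\bn=-p_0\bn\ \text{ on }B_\eps\,,\qquad \p_{\bn}q^\eps=0\ \text{ on }\p\Omega_\eps\setminus\Gamma_\eps\,.
\end{aligned}
\end{equation}
With $\omega=\kappa/\zeta$ and $\eta=\pi/(8\zeta\mu)$, the 3D-1D system for $p=p(s)$ and $q$ is
\begin{equation}\label{eq:3D1D}
\begin{aligned}
&\Delta q=0\ \text{ in }\Omega_\eps\,,\qquad \p_{\bn}q=0\ \text{ on }\p\Omega_\eps\setminus\Gamma_\eps\,,\qquad p(0)=p_0\,,\\
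&-\p_{\bn}q=\frac{\omega}{\eps}(p-q)\,,\qquad \int_0^{2\pi}\p_{\bn}q\,\J\,d\theta=-\eta\,(a^4p_s)_s\quad\text{ on }\Gamma_\eps\,.
\end{aligned}
\end{equation}
The exterior pressures lie in $D^{1,2}(\Omega_\eps)=\{\psi\in L^6:\nabla\psi\in L^2\}$, with norm $\norm{\nabla\psi}_{L^2}$. The pressure $p$ lies in $\mathcal H^a=\{\gamma\in L^2(0,1):a^2\gamma_s\in L^2(0,1)\}$, with the natural norm. Both systems have unique weak solutions, by the Lax--Milgram arguments of \cite[Theorems 1.2 and 1.3]{OS2}. We recall the weak forms in section \ref{sec:weak}.

\subsection{Theorem statements}
Throughout, $\Lg=\abs{\log\eps}$ and $\eps$ is sufficiently small. We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $\eps$ and of the pressure data, and $A\asymp B$ for $A\lesssim B\lesssim A$.

Let $D\subset\R^2$ be the unit disk and let $Z=D\times(0,\infty)$, with coordinates $(Y,z)$. Let $\bm H$ consist of the fields in $H^1(Z)^3$ that vanish on the wall $\p D\times(0,\infty)$. Define the absolute constant
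\begin{equation}\label{eq:lambda}
\lambda=\sup_{\substack{0\ne\bv\in\bm H\\ \div\bv=0}}\frac{I_Z(\bv)^2}{\pi\norm{\E(\bv)}_{L^2(Z)}^2}\,,\qquad I_Z(\bv)=\int_D(Y_1v_1+Y_2v_2)(Y,0)\,dY\,.
\end{equation}
Lemma \ref{lem:layer} shows that $0<\lambda<\infty$. Our main result is the following.

\begin{theorem}[Sharp 3D-3D to 3D-1D error]\label{thm:main}
Let $p_0\neq0$, let $(\bu^\eps,p^\eps,q^\eps)$ solve \eqref{eq:3D3D}, and let $(p,q)$ solve \eqref{eq:3D1D}. Put $\vartheta=-\lambda\eps a(0)p_s(0)/p_0$. Then
\begin{equation}\label{eq:expansion}
\frac{1}{\abs{\V_\eps}^{1/2}}\norm{p^\eps-(1+\vartheta)p}_{L^2(\V_\eps)}+\norm{q^\eps-(1+\vartheta)q}_{D^{1,2}(\Omega_\eps)}\lesssim\eps^{3/2}\abs{p_0}\,.
\end{equation}
Moreover, with $c_0=16\lambda\mu\zeta/a(0)^3$, we have $\vartheta=(c_0+O(\Lg^{-1/2}))\,\eps/\Lg$ and
\begin{equation}\label{eq:sharp}
\begin{aligned}
\frac{1}{\abs{\V_\eps}^{1/2}}\norm{p^\eps-p}_{L^2(\V_\eps)}&=\big(c_0+O(\Lg^{-1/2})\big)\,\frac{\eps}{\Lg}\,\abs{p_0}\,,\\
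\norm{q^\eps-q}_{D^{1,2}(\Omega_\eps)}&=\big(\sqrt{2\pi}\,c_0+O(\Lg^{-1/2})\big)\,\frac{\eps}{\Lg^{3/2}}\,\abs{p_0}\,.
\end{aligned}
\end{equation}
\end{theorem}

Thus the rate $\eps^{1/6}\Lg$ of \cite[Theorem 1.4]{OS2} improves to $\eps/\Lg$, and this is best possible for every vessel. The leading constant does not depend on the centerline, the wall permeability, or the radius away from the inlet. The leading error can also be removed at no extra cost.

\begin{corollary}[Corrected inlet condition]\label{cor:robin}
Let $(p^\sharp,q^\sharp)$ solve \eqref{eq:3D1D} with $p(0)=p_0$ replaced by $p^\sharp(0)+\lambda\eps a(0)p^\sharp_s(0)=p_0$. Then
\[
\abs{\V_\eps}^{-1/2}\norm{p^\eps-p^\sharp}_{L^2(\V_\eps)}+\norm{q^\eps-q^\sharp}_{D^{1,2}(\Omega_\eps)}\lesssim\eps^{3/2}\abs{p_0}\,.
\]
\end{corollary}

Indeed, $(p^\sharp,q^\sharp)=(1-\vartheta)^{-1}(p,q)$ by linearity, and $\vartheta^2\lesssim\eps^2$.

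The proof of Theorem \ref{thm:main} compares \eqref{eq:3D3D} and \eqref{eq:3D1D} directly. We lift the entire wall flux of the reduced model, including its dependence on $\theta$, to a divergence-free field in the vessel. This removes the need to show that $q$ is almost independent of $\theta$, which is one of the reasons that \cite{OS2} passes through the 1D model. After adding the inlet layer, an energy estimate gives a relative error $O(\eps)$. We then use lifted fields as test functions, in the spirit of an Aubin--Nitsche argument, to gain a further $\eps^{1/2}$.

Since no Green's function is involved, we can also treat the bounded setting proposed in \cite{OS2}. Let $\mathcal O$ be a bounded Lipschitz domain and $\X$ a simple $C^3$ curve of unit length. Suppose that a tube of fixed radius about $\X$ lies in $\mathcal O$ and has both of its flat ends in $\p\mathcal O$. Let $a\in C^2[0,1]$ be positive and $\Omega_\eps=\mathcal O\setminus\overline{\V_\eps}$. We pose \eqref{eq:3D3D} and \eqref{eq:3D1D} with $q^\eps,q\in H^1(\Omega_\eps)$, adding the conditions $\Sigma^\eps\bn=-p_1\bn$ and $p(1)=p_1$, respectively, at $s=1$.

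\begin{theorem}[Bounded tissue]\label{thm:bounded}
In this setting, let $(p^\sharp,q^\sharp)$ be the 3D-1D solution with end values $p_0-\lambda\eps a(0)p_s(0)$ and $p_1+\lambda\eps a(1)p_s(1)$. Put
\[
\mathsf d(\gamma,\psi)=\abs{\V_\eps}^{-1/2}\norm{p^\eps-\gamma}_{L^2(\V_\eps)}+\norm{\nabla(q^\eps-\psi)}_{L^2(\Omega_\eps)}+\abs{\Gamma_\eps}^{-1/2}\norm{q^\eps-\psi}_{L^2(\Gamma_\eps)}\,.
\]
Then $\mathsf d(p,q)\asymp\eps\abs{p_0-p_1}$ and $\mathsf d(p^\sharp,q^\sharp)\lesssim\eps^{3/2}\abs{p_0-p_1}$.
\end{theorem}

\subsection{1D approximation}
We return to the half space. Let $\beta=\sqrt{1-\eps^2}$, and extend $\X$ to $[-1,1]$ by reflection across $\{z=0\}$. The 1D model of \cite{OS1,OS2} asks for $p\SB\in\mathcal H^a$ with $p\SB(0)=p_0$ such that $f=\eta(a^4p\SB_s)_s$ lies in $L^2(0,1)$ and
\begin{equation}\label{eq:1D}
f=\omega a\int_0^{2\pi}\big(p\SB-q\SB|_{\Gamma_\eps}\big)\,d\theta\,,\qquad q\SB(\bx)=\frac1{4\pi}\int_{-1}^1\frac{f(\abs\sigma)}{\abs{\bx-\X(\beta\sigma)}}\,d\sigma\,.
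\end{equation}
In the tubular coordinates of section \ref{sec:geometry}, the velocity ansatz of \cite{OS2} is
\begin{equation}\label{eq:U}
\bm U=-\frac1{16\mu}\p_s\big(\phi_\eps\,(r^3-2\eps^2a^2r)\,p\SB_s\big)\be_r+\frac1{4\mu}\phi_\eps\,(r^2-\eps^2a^2)\,p\SB_s\,\et\,.
\end{equation}
Here $\phi_\eps(s)$ equals $1$ for $s\le1-2\eps^{4/3}$, vanishes for $s\ge1-\eps^{4/3}$, and satisfies $\abs{\phi_\eps^{(j)}}\lesssim\eps^{-4j/3}$ for $j\le2$.

\begin{theorem}[Convergence of the 1D model]\label{thm:1D}
The two reduced models satisfy
\begin{equation}\label{eq:1Da}
\norm{p\SB-p}_{\mathcal H^a}+\eps^{-1/2}\norm{(p\SB-p)-(q\SB-q)}_{L^2(\Gamma_\eps)}+\norm{q\SB-q}_{D^{1,2}(\Omega_\eps)}\lesssim\eps\Lg^{7/2}\abs{p_0}\,.
\end{equation}
The 3D-3D solution satisfies
\begin{gather}
\eps\Lg^{-11/2}\abs{p_0}\lesssim\abs{\V_\eps}^{-1/2}\norm{p^\eps-p\SB}_{L^2(\V_\eps)}+\norm{q^\eps-q\SB}_{D^{1,2}(\Omega_\eps)}\lesssim\eps\Lg^{7/2}\abs{p_0}\,,\label{eq:1Db}\\
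\frac{\norm{\bu^\eps-\bm U}_{L^2(\V_\eps)}}{\eps^2\abs{\V_\eps}^{1/2}}\asymp\frac{\norm{\nabla(\bu^\eps-\bm U)}_{L^2(\V_\eps)}}{\eps\abs{\V_\eps}^{1/2}}\asymp\frac{\eps^{1/2}}{\Lg}\abs{p_0}\,,\label{eq:1Dc}\\
\eps^{-3}\abs{\Gamma_\eps}^{-1/2}\norm{(\bu^\eps-\bm U)\cdot\bn}_{L^2(\Gamma_\eps)}\lesssim\eps^{2/3}\Lg^{7/2}\abs{p_0}\,.\label{eq:1Dd}
\end{gather}
\end{theorem}

The quantity bounded by $C\eps^{1/6}\Lg\abs{p_0}$ in \cite[Theorem 1.6]{OS2} is the sum of the errors in \eqref{eq:1Db}--\eqref{eq:1Dd}. Its exact order is therefore $\eps^{1/2}\Lg^{-1}\abs{p_0}$. Estimate \eqref{eq:1Da} improves the rate $\eps^{1/2}\Lg$ of \cite{OS1}. We do not determine the exact power of $\Lg$ in \eqref{eq:1Db}, and we do not claim that \eqref{eq:1Da} or \eqref{eq:1Dd} is optimal.

Sections \ref{sec:prelim} and \ref{sec:stokes} contain the tools. Theorems \ref{thm:main}, \ref{thm:1D} and \ref{thm:bounded} are proved in sections \ref{sec:main}, \ref{sec:1D} and \ref{sec:bounded}, respectively.

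\section{Preliminaries}\label{sec:prelim}
By linearity we take $p_0=1$. We drop the subscript $\eps$ from $\V,\Gamma,B,\Omega$, and we set
\[
t=1-s\,,\qquad h=\eps a\,,\qquad h_0=h(0)\,,\qquad \ell=(h^2+\eps^4)^{1/2}\,,\qquad K=\kappa\eps^3\,.
\]
A set used as a subscript on a norm indicates the $L^2$ norm on that set. A norm without a subscript is that of $L^2(0,1)$. For functions on $\Gamma$, $\norm{\cdot}_\circ$ is the norm of $L^2(d\theta\,ds)$.

\subsection{Geometry}\label{sec:geometry}
Let $\et=\X_s$, and let $\be_1,\be_2$ be an orthonormal normal frame with $\be_i'=-(\X_{ss}\cdot\be_i)\et$. Write $\bx=\X(s)+\by$ with $\by=y_1\be_1+y_2\be_2=r\be_r$, and put $m=1-\X_{ss}\cdot\by$. With $\p_s$ taken at fixed $y$,
\begin{equation}\label{eq:coords}
d\bx=m\,dy\,ds\,,\qquad \nabla\bw=\sum_i\p_{y_i}\bw\otimes\be_i+\frac{\p_s\bw\otimes\et}m\,,\qquad \J\bn=hm\,\be_r-hh'\et\ \text{ on }\Gamma\,.
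\end{equation}
By \eqref{eq:radius}, $\J\asymp\ell$ and $\abs{\J-h}\lesssim\eps^2$. Continue $\X$ slightly past $s=1$. For a small fixed $r_0$, the coordinates $(y,s)$ are bi-Lipschitz on the tube $T=\{0<s<1+r_0,\ r<r_0\}$. This tube lies in $\R^3_+$ because $\abs{\be_r\cdot\be_z}\lesssim s$. We denote by $D_s$ the cross section of $\V$ at $s$, and by $\V_{>s}$, $\Gamma_{>s}$ the parts of $\V$, $\Gamma$ beyond it.

Let $s_*=1-\eps^2$. On $[0,s_*]$ we have
\begin{equation}\label{eq:h}
h\asymp\ell\,,\qquad h\lesssim t\asymp a^2\,,\qquad \abs{h'}\lesssim h/t\,,\qquad \abs{h''}\lesssim h/t^2\,.
\end{equation}
Fix a cutoff $0\le\chi(s)\le1$ with $\chi=1$ for $t\ge2\eps^2$, $\chi=0$ for $t\le\eps^2$, and $\abs{\chi'}\lesssim\eps^{-2}$. Let $\Gamma_\tip=\Gamma\cap\{t<2\eps^2\}$. On this set $\J\asymp\eps^2$, so $\abs{\Gamma_\tip}\asymp\eps^4$.

Choose $0=s_0<\dots<s_n=s_*$ so that the numbers $\sqrt{1-s_j}$ are equally spaced, with spacing in $[\eps/2,\eps]$, and put $s_{n+1}=1$. The \emph{cells} $\V_j=\V\cap\{s_j<s<s_{j+1}\}$ have diameter $\asymp\ell(s_j)$, and $\ell\asymp\ell(s_j)$ on $\V_j$. Let $\V_\tip=\V_{>s_{n-1}}$ be the union of the last two cells.

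\subsection{Key inequalities}
Let $\bm V=\{\bw\in H^1(\V)^3:\bw=(\bw\cdot\bn)\bn\text{ on }\Gamma\}$, and put
\[
\norm{\bw}_*=\norm{\nabla\bw}_\V+\norm{\bw/\ell}_\V\,,\qquad \norm{\bw}_{\bm V}=\norm{\E(\bw)}_\V+\eps^{-3/2}\norm{\bw\cdot\bn}_\Gamma\,.
\]
The next three lemmas are proved in Appendix \ref{sec:app}.

\begin{lemma}[Korn and trace inequalities]\label{lem:korn}
For $\bw\in H^1(\V)^3$,
\[
\norm{\bw}_\circ+\eps^{-1/2}\norm{\bw}_B\lesssim\norm{\bw}_*\lesssim\norm{\E(\bw)}_\V+\norm{\bw}_\circ\,.
\]
In particular, $\norm\bw_*\lesssim\norm\bw_{\bm V}$ for $\bw\in\bm V$.
\end{lemma}

The power $\eps^{-1/2}$ cannot be improved, as $\bw=(1-s/\eps)_+\et$ shows. The inlet trace inequality stated in \cite[section 2.3]{OS2} has a stronger power, and this conceals the contribution of the inlet there.

\begin{lemma}[Divergence equation]\label{lem:div}
Let $\mathcal C$ be a cell or $\V_\tip$. If $\phi\in L^2(\mathcal C)$ has mean zero, then there is $\bv\in H^1_0(\mathcal C)^3$ with $\div\bv=\phi$ and $\norm\bv_*\lesssim\norm\phi_{\mathcal C}$.
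\end{lemma}

\begin{lemma}[Exterior traces]\label{lem:trace}
For $\psi\in D^{1,2}(\Omega)$,
\[
\norm\psi_\circ\lesssim\Lg^{1/2}\norm{\nabla\psi}_\Omega\,,\quad \norm\psi_{\Gamma_\tip}\lesssim\eps\norm{\nabla\psi}_\Omega\,,\quad \int_0^1\!\!\int_0^{2\pi}\abs\psi\,d\theta\,ds\le\big(\sqrt{2\pi\Lg}+C\big)\norm{\nabla\psi}_\Omega\,.
\]
\end{lemma}

We also use Hardy's inequalities. If $\gamma(0)=0$ and $G(1)=0$, then
\begin{equation}\label{eq:hardy}
\norm\gamma\lesssim\norm{a^2\gamma_s}\,,\qquad \norm{G/t}\lesssim\norm{G_s}\,,\qquad \norm{G/(th)}\lesssim\norm{G_s/h}\,.
\end{equation}
If $\gamma\in\mathcal H^a$, $G\in H^1(0,1)$ and $G(1)=0$, then $\gamma=O(t^{-1/2})$ and $G=o(t^{1/2})$. Integrating $\gamma G_s$ by parts therefore produces no boundary term at $s=1$.

\subsection{Weak forms}\label{sec:weak}
For $\bw\in H^1(\V)^3$, define the axial flux and the inlet moment
\[
Q_{\bw}(s)=\int_{D_s}\bw\cdot\et\,dy=\int_{\Gamma_{>s}}\bw\cdot\bn\,dS-\int_{\V_{>s}}\div\bw\,d\bx\,,\qquad I(\bw)=\int_B\by\cdot\bw\,dy\,.
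\]
By Lemma \ref{lem:korn} and \eqref{eq:hardy},
\begin{gather}
\abs{I(\bw)}\lesssim\eps^{5/2}\norm\bw_*\,,\label{eq:I}\\
\abs{Q_{\bw}(0)}+\norm{Q_{\bw}/t}\lesssim\norm{\p_sQ_{\bw}}\lesssim\eps^2\norm\bw_{\bm V}\quad\text{if }\div\bw=0\,.\label{eq:Qw}
\end{gather}
Let $\fa(\bv,\bw)=2\mu\int_\V\E(\bv):\E(\bw)$, and let $\Pi^\eps=q^\eps+K^{-1}\bu^\eps\cdot\bn$ on $\Gamma$. The 3D-3D solution has $\bu^\eps\in\bm V$ and $\div\bu^\eps=0$. For all $\bw\in\bm V$ and $\psi\in D^{1,2}(\Omega)$ it satisfies
\begin{align}
\fa(\bu^\eps,\bw)-\int_\V p^\eps\div\bw+\int_\Gamma\Pi^\eps\,\bw\cdot\bn&=Q_{\bw}(0)\,,\label{eq:W1}\\
\zeta\eps^4\int_\Omega\nabla q^\eps\cdot\nabla\psi&=\int_\Gamma(\bu^\eps\cdot\bn)\,\psi\,.\label{eq:W2}
\end{align}
The 3D-1D solution satisfies $\D((p,q),(\gamma,\psi))=0$ for all $(\gamma,\psi)\in\mathcal H^a\times D^{1,2}(\Omega)$ with $\gamma(0)=0$, where
\[
\D((p,q),(\gamma,\psi))=\frac\pi{8\mu}\int_0^1h^4p_s\gamma_s+K\int_\Gamma(p-q)(\gamma-\psi)+\zeta\eps^4\int_\Omega\nabla q\cdot\nabla\psi\,.
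\]
Equivalently, $(p,q)$ minimizes the quadratic form of $\D$ subject to $p(0)=1$. This quadratic form is comparable to $\eps^4\norm{(\gamma,\psi)}_\D^2$, where
\[
\norm{(\gamma,\psi)}_\D=\norm{a^2\gamma_s}+\eps^{-1/2}\norm{\gamma-\psi}_\Gamma+\norm{\nabla\psi}_\Omega\,.
\]
When $\gamma(0)=0$, Lemma \ref{lem:trace} and \eqref{eq:hardy} give
\begin{equation}\label{eq:pairs}
\norm\gamma_\circ+\norm\psi_\circ\lesssim\Lg^{1/2}\norm{(\gamma,\psi)}_\D\,,\qquad \norm{\gamma-\psi}_{\Gamma_\tip}\lesssim\eps\norm{(\gamma,\psi)}_\D\,.
\end{equation}

\subsection{Properties of the 3D-1D model}
Let $g=K(p-q)$ be the wall flux, and let $Q(s)=\int_{\Gamma_{>s}}g$. Testing with $(\gamma,0)$ gives Poiseuille's law
\begin{equation}\label{eq:Q}
Q=-\frac\pi{8\mu}h^4p_s\,.
\end{equation}

\begin{lemma}[Size of the 3D-1D solution]\label{lem:reduced}
We have $0\le p,q\le1$, and hence $\abs g\lesssim\eps^3$ and $\abs Q\lesssim\eps^3\ell t$. Moreover $\norm{(p,q)}_\D+\norm{1-p}\lesssim\Lg^{-1/2}$, and
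\[
Q(0)=\frac{2\pi\zeta\eps^4}{\Lg}\big(1+O(\Lg^{-1/2})\big)\,,\qquad \norm{\nabla q}_\Omega^2=\frac{2\pi}\Lg\big(1+O(\Lg^{-1/2})\big)\,.
\]
\end{lemma}

\begin{proof}
Truncating both $p$ and $q$ to $[0,1]$ does not increase any term of the quadratic form. By uniqueness of the minimizer, $0\le p,q\le1$.

Testing with $(p-1,q)$ shows that the minimum equals $Q(0)$. As a competitor take $\gamma=1$ and
\[
\psi=\min\big\{1,\ \log_+(r_0/d)/\log(r_0/\eps)\big\}\ \text{ in }T\,,\qquad d=\big(r^2+(s-1)_+^2\big)^{1/2}\,,
\]
with $\psi=0$ outside $T$. Then $\psi=1$ on $\Gamma$, so
\[
\zeta\eps^4\norm{\nabla q}_\Omega^2\le Q(0)\le\zeta\eps^4\norm{\nabla\psi}_\Omega^2=\zeta\eps^4\big(2\pi\Lg^{-1}+O(\Lg^{-2})\big)\,.
\]
With \eqref{eq:hardy}, this gives $\norm{(p,q)}_\D+\norm{1-p}\lesssim\Lg^{-1/2}$. Since $\eps/\J\lesssim1/a$ is integrable in $s$, the Cauchy--Schwarz inequality yields
\[
\int_0^1\!\!\int_0^{2\pi}\abs{1-q}\,d\theta\,ds\lesssim\norm{1-p}+\eps^{-1/2}\norm{p-q}_\Gamma\lesssim\Lg^{-1/2}\,.
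\]
The last inequality of Lemma \ref{lem:trace} now gives $2\pi-C\Lg^{-1/2}\le(\sqrt{2\pi\Lg}+C)\norm{\nabla q}_\Omega$, which is the matching lower bound.
\end{proof}

\section{Stokes residuals}\label{sec:stokes}

\subsection{Poiseuille fields}
Call $G\in H^1(0,1)$ \emph{admissible} if it vanishes on $[s_*,1]$. For such $G$, put
\[
\W_G=W_G\,\et\,,\qquad W_G=\frac{2G}{\pi h^4}(h^2-r^2)\,,\qquad N(G)=\norm{G_s/h}\,.
\]
The field $\W_G$ vanishes on $\Gamma$, has axial flux $G$, and satisfies $I(\W_G)=0$. By \eqref{eq:h} and \eqref{eq:hardy},
\begin{equation}\label{eq:WG}
\begin{gathered}
\norm{G/h}+\norm{Gh'/h^2}+\norm{W_G}_\V+\norm{\p_sW_G}_\V\lesssim N(G)\,,\\
\norm{\W_G}_*\lesssim\norm{G/h^2}+N(G)\,.
\end{gathered}
\end{equation}
Also $\div\W_G=m^{-1}\p_sW_G$. We write $\fp(F,G)=\frac{8\mu}\pi\int_0^1FG\,h^{-4}\,ds$ for the Poiseuille dissipation.

\begin{lemma}[Poiseuille residual]\label{lem:pois}
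For admissible $F,G$ and for $\bw\in\bm V$,
\begin{align}
\Big|\fa(\W_G,\bw)-\fp(G,Q_{\bw})-\frac{4\mu}{\pi h_0^4}G(0)I(\bw)\Big|&\lesssim N(G)\norm\bw_*\,,\label{eq:pois1}\\
\abs{\fa(\W_F,\W_G)-\fp(F,G)}&\lesssim N(F)N(G)\,.\label{eq:pois2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:coords},
\begin{equation}\label{eq:EW}
2\E(\W_G)=\et\otimes\bm\xi_G+\bm\xi_G\otimes\et+\frac{2\p_sW_G}m\,\et\otimes\et\,,\qquad \bm\xi_G=-\frac{4G}{\pi h^4}\by+\frac{W_G}m\X_{ss}\,.
\end{equation}
Hence $\fa(\W_F,\W_G)=\mu\int(\bm\xi_F\cdot\bm\xi_G+2m^{-2}\p_sW_F\,\p_sW_G)\,m\,dy\,ds$. The terms of first order in $\X_{ss}$ are odd in $y$ and integrate to zero. The term $\mu\frac{16FG}{\pi^2h^8}r^2$ integrates to $\fp(F,G)$. The remaining terms are $O(N(F)N(G))$ by \eqref{eq:WG}. This proves \eqref{eq:pois2}.

For \eqref{eq:pois1}, we combine \eqref{eq:EW}, \eqref{eq:WG} and $\abs{m-1}\lesssim h$ to get
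\[
\fa(\W_G,\bw)=-\frac{4\mu}\pi\int_0^1\frac G{h^4}\int_{D_s}\big(r\p_r(\bw\cdot\et)+\by\cdot\p_s\bw\big)\,dy\,ds+O\big(N(G)\norm\bw_*\big)\,.
\]
Let $M(s)=\int_{D_s}\by\cdot\bw\,dy$. The inner integral equals
\[
-2Q_{\bw}+M'+h^2\int_0^{2\pi}\big(\bw\cdot\et-h'\,\bw\cdot\be_r\big)\big|_\Gamma\,d\theta-\int_{D_s}\p_s\by\cdot\bw\,dy\,.
\]
The first term gives $\fp(G,Q_{\bw})$. On $\Gamma$ the field $\bw$ is parallel to $\bn$, so $\abs{\bw\cdot\et}\lesssim\abs{h'}\abs\bw$. The third term therefore contributes $O(\norm{Gh'/h^2}\norm\bw_\circ)$. The fourth contributes $O(\norm{G/h}\norm{\bw/\ell}_\V)$, since $\abs{\p_s\by}\lesssim h$. Finally,
\[
-\int_0^1\frac G{h^4}M'\,ds=\frac{G(0)}{h_0^4}I(\bw)+\int_0^1\Big(\frac G{h^4}\Big)'M\,ds\,.
\]
Because $\abs M\lesssim h^3\norm{\bw/h}_{D_s}$, the last integral is $O(N(G)\norm{\bw/\ell}_\V)$. We conclude by \eqref{eq:WG} and Lemma \ref{lem:korn}.
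\end{proof}

\subsection{Lifting the wall flux}
The next lemma supplies both our ansatz and our test functions.

\begin{lemma}[Lifting]\label{lem:lift}
Let $\gamma\in\mathcal H^a$ and $\psi\in D^{1,2}(\Omega)$, and let $\phi\in L^2(\V)$ vanish for $s>s_*$. Put
\begin{gather*}
g^*=K\chi(\gamma-\psi)\,,\qquad G(s)=\int_{\Gamma_{>s}}g^*-\int_{\V_{>s}}\phi\,,\\
\N=\norm\phi_\V+\eps^3\big(\norm{a^2\gamma_s}+\norm{\nabla\psi}_\Omega+\norm{\gamma-\psi}_\circ\big)\,.
\end{gather*}
Then $G$ is admissible, and there is $\bw=\W_G+\bv\in\bm V$ such that
\[
\div\bw=\phi\,,\qquad \bw\cdot\bn=g^*\text{ on }\Gamma\,,\qquad Q_{\bv}=0\,,\qquad N(G)+\norm\bv_*\lesssim\N\,.
\]
\end{lemma}

\begin{proof}
For $s<s_*$ we have $\abs{G_s}/h\lesssim\eps^3\int_0^{2\pi}\abs{\gamma-\psi}\,d\theta+\norm\phi_{D_s}$, so $N(G)\lesssim\N$.

In the region $h/2<r<h$, $s<s_*$, let $\Psi(r,\theta,s)=\gamma(s)-\psi(2h-r,\theta,s)$. By \eqref{eq:h} the reflection is uniformly bi-Lipschitz, and $h\lesssim a^2$. So, with norms taken over this region,
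\[
\norm{\nabla\Psi}_{L^2}\lesssim\norm{a^2\gamma_s}+\norm{\nabla\psi}_\Omega\,,\qquad \norm{\Psi/h}_{L^2}\lesssim\norm{\nabla\Psi}_{L^2}+\norm{\gamma-\psi}_\circ\,.
\]
The second bound follows by integrating along radii from the wall. Define
\[
\bv_1=K\chi(s)\,(2r/h-1)_+\,\Psi\,\bn(\theta,s)\,.
\]
By \eqref{eq:coords} and \eqref{eq:h}, the factor $\chi(2r/h-1)_+\bn$ is bounded and has gradient $O(1/h)$. Thus $\bv_1=g^*\bn$ on $\Gamma$ and $\norm{\bv_1}_*\lesssim\N$.

The flux $G_1=Q_{\bv_1}$ is admissible, and $\norm{G_1/h^2}\lesssim\norm{\bv_1}_*$. Differentiating it gives
\[
\p_sG_1=\int_{D_s}\p_s(\bv_1\cdot\et)\,dy+hh'\int_0^{2\pi}\bv_1\cdot\et\big|_\Gamma\,d\theta\,,
\]
so $N(G_1)\lesssim\norm{\bv_1}_*$ by Lemma \ref{lem:korn}. Hence $\bv_2=\bv_1-\W_{G_1}$ has zero axial flux, and $\norm{\bv_2}_*\lesssim\N$.

The function $\phi-\div(\W_G+\bv_2)$ has $L^2$ norm $\lesssim\N$. By the definition of $G$, its integral over every $\V_{>s}$ is zero, so it has mean zero on each cell. Applying Lemma \ref{lem:div} cell by cell, we write it as $\div\bv_3$ with $\bv_3\in H^1_0(\V)^3$ and $\norm{\bv_3}_*\lesssim\N$. Take $\bv=\bv_2+\bv_3$. Then $Q_{\bw}=G$ by the divergence theorem, and so $Q_{\bv}=0$.
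\end{proof}

\subsection{The inlet layer}
It remains to cancel the term $I(\bw)$ in \eqref{eq:pois1}. Korn's inequality holds for fields in $\bm H$ on each $D\times(j,j+1)$. By the Lax--Milgram lemma, there is a unique divergence-free $\bv_\star\in\bm H$ for which the functional
\[
\Lambda(\bw)=2\int_Z\E(\bv_\star):\E(\bw)+\frac4\pi I_Z(\bw)
\]
vanishes on all divergence-free $\bw\in\bm H$. By the Cauchy--Schwarz inequality, $\bv_\star$ attains the supremum in \eqref{eq:lambda}, and
\begin{equation}\label{eq:lambda2}
\lambda=\tfrac\pi4\norm{\E(\bv_\star)}_Z^2=-\tfrac12I_Z(\bv_\star)\,.
\end{equation}

Our test functions do not vanish on the wall, and the stress of $\bv_\star$ may be singular at the rim of the inlet. We avoid corner regularity theory by comparing $\bv_\star$ with its dilates, a variant of Savar\'e's method \cite{Sav}.

\begin{lemma}[Half-cylinder problem]\label{lem:layer}
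We have $0<\lambda<\infty$ and $\norm{\bv_\star}_{H^1(Z\cap\{z>j\})}\lesssim e^{-cj}$ for some $c>0$. For every $\bw\in H^1(Z)^3$ of bounded support and every $0<\tau<1/4$,
\begin{equation}\label{eq:Lambda}
\abs{\Lambda(\bw)}\lesssim\norm{e^{-cz}\div\bw}_Z+\Big|\int_Dw_3(Y,0)\,dY\Big|+\tau^{1/2}\norm\bw_{H^1(Z)}+\tau^{-1/2}\norm\bw_{\p D\times(0,\infty)}\,.
\end{equation}
\end{lemma}

\begin{proof}
In cylindrical coordinates, the field $e^{-z}\big(r(1-r^2)^2\be_r+2(1-r^2)(1-3r^2)\be_z\big)$ is divergence-free, lies in $\bm H$, and has $I_Z=\pi/12$. So $\lambda>0$, and $\lambda<\infty$ by \eqref{eq:lambda2}.

\emph{Decay.} This is the usual Saint-Venant argument (see \cite[Chapter VI]{Galdi}). The flux of $\bv_\star$ through cross sections is constant and square integrable in $z$, so it is zero. Multiply $\bv_\star$ by a cutoff that rises from $0$ at $z=j$ to $1$ at $z=j+1$. The product has a divergence of mean zero on $D\times(j,j+1)$, which we remove with a field in $H^1_0$ of that cylinder. Inserting the result in $\Lambda$ gives $E_{j+1}\le C(E_j-E_{j+1})$, where $E_j=\int_{z>j}\abs{\E(\bv_\star)}^2$. Hence $E_j$ decays geometrically.

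\emph{Pressure.} The divergence maps the fields in $\bm H$ supported in $\{z\le j\}$ onto $L^2(D\times(0,j))$. So there is $p_\star$, square integrable on bounded sets, with $\Lambda(\bw)=\int_Zp_\star\div\bw$ for all $\bw\in\bm H$ of bounded support. On $D\times(j,j+2)$, the $L^2$ distance from $p_\star$ to its mean is controlled by $\nabla\bv_\star$. After decreasing $c$, it follows that $e^{2cz}(p_\star-p_\infty)\in L^2(Z)$ for some constant $p_\infty$.

Let $S=2\E(\bv_\star)-(p_\star-p_\infty){\bf I}\in L^2(Z)$. For $1-\tau<\rho<1$, let $S_\rho=\rho^{-1}S(\rho\,\cdot)$. We test with $\bw(\cdot/\rho)$, extended by zero, and obtain
\begin{equation}\label{eq:Srho}
\int_ZS_\rho:\nabla\bw+\frac4\pi I_Z(\bw)+\frac{p_\infty}\rho\int_Dw_3(Y,0)\,dY=0\qquad\text{for }\bw\in\bm H\text{ of bounded support}\,.
\end{equation}

\emph{Dilation.} The field $\bv^\rho=\bv_\star(\cdot/\rho)$, extended by zero, is a divergence-free element of $\bm H$. It satisfies $\norm{\E(\bv^\rho)}_Z^2=\rho\norm{\E(\bv_\star)}_Z^2$ and $I_Z(\bv^\rho)=\rho^3I_Z(\bv_\star)$. Since $\Lambda(\bv^\rho)=0$,
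\[
\norm{\E(\bv_\star-\bv^\rho)}_Z^2=(1+\rho-2\rho^3)\norm{\E(\bv_\star)}_Z^2\lesssim\tau\,.
\]
Restricting to $\rho Z$ and changing variables gives
\begin{equation}\label{eq:dilate}
\norm{\rho^{-1}\E(\bv_\star)(\rho\,\cdot)-\E(\bv_\star)}_Z\lesssim\tau^{1/2}\,.
\end{equation}

Let $A=Z\cap\{\abs Y>1-\tau^2\}$. By Fubini's theorem, $\int_{1-\tau}^1\norm{S_\rho}_A^2\,d\rho\lesssim\tau^2$. We may therefore fix $\rho$ with $\norm{S_\rho}_A\lesssim\tau^{1/2}$. Now let $\bw$ be as in the statement, and let $\chi_1=(1-\tau^{-2}(1-\abs Y))_+$. Then \eqref{eq:Srho} applies to $(1-\chi_1)\bw$. Integrating along radii from the wall gives
\[
\norm{\nabla(\chi_1\bw)}_Z\lesssim\norm{\nabla\bw}_Z+\tau^{-1}\norm\bw_{\p D\times(0,\infty)}\,,
\]
while $\int_D\abs{\chi_1\bw}(Y,0)\,dY\lesssim\tau\norm\bw_{H^1}$. Thus the left side of \eqref{eq:Srho}, evaluated at $\bw$ itself, is bounded by a constant times the last two terms of \eqref{eq:Lambda}. We split $S_\rho$ into its viscous and pressure parts. Using \eqref{eq:dilate} for the first and the decay of $p_\star-p_\infty$ for the second, we obtain \eqref{eq:Lambda}.
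\end{proof}

\begin{lemma}[Inlet corrector]\label{lem:b}
There is a divergence-free $\bb\in H^1(\V)^3$, vanishing on $\Gamma$ and for $s>1/2$, such that
\[
I(\bb)=-2\lambda h_0\,,\qquad \norm\bb_*\asymp\norm{\nabla\bb}_\V\asymp\eps^{-1}\norm\bb_\V\asymp\eps^{-3/2}\,.
\]
For every divergence-free $\bw\in\bm V$, it satisfies
\[
\Big|\fa(\bb,\bw)+\frac{4\mu}{\pi h_0^4}I(\bw)\Big|\lesssim\eps^{-1}\norm\bw_{\bm V}\,.
\]
\end{lemma}

\begin{proof}
Let $Z'=D\times(0,\eps^{-1/2}+1)$. On $Z'$ define $\Phi(Y,z)=\X(s)+h(s)(Y_1\be_1+Y_2\be_2)$ with $s=h_0z$. Let $\mathsf O(s)$ be the orthogonal matrix with columns $\be_1,\be_2,\et$. Since $s\lesssim\eps^{1/2}$, we have $\nabla\Phi=h_0\mathsf O({\bf I}+O(\eps^{1/2}))$. For a field $\bw$ on $\V$, put $\wt\bw=\mathsf O^{\rm T}\bw\circ\Phi$. Then
\begin{equation}\label{eq:transplant}
h_0\,\mathsf O^{\rm T}(\nabla\bw\circ\Phi)\,\mathsf O=\nabla\wt\bw+O(\eps^{1/2})\big(\abs{\nabla\wt\bw}+\abs{\wt\bw}\big)\,,\qquad \norm{\wt\bw}_{H^1(Z')}\lesssim\eps^{-1/2}\norm\bw_*\,,
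\end{equation}
and $I(\bw)=h_0^3I_Z(\wt\bw)$.

Let $\chi_2(z)$ equal $1$ for $z\le\eps^{-1/2}$ and decrease linearly to $0$ at $z=\eps^{-1/2}+1$. Define $\bb_1$ by $\wt\bb_1=h_0^{-2}\chi_2\bv_\star$ on $Z'$, and by zero elsewhere in $\V$. It vanishes on $\Gamma$ and has zero axial flux. It has the stated norms, and $I(\bb_1)=-2\lambda h_0$ by \eqref{eq:lambda2}. By \eqref{eq:transplant} and the decay of $\bv_\star$, $\norm{\div\bb_1}_\V\lesssim\eps^{-1}$. This divergence has mean zero on each cell. Lemma \ref{lem:div} then gives $\bb_2\in H^1_0(\V)^3$ with $\norm{\bb_2}_*\lesssim\eps^{-1}$ such that $\bb=\bb_1-\bb_2$ is divergence-free. The field $\bb$ has the properties in the first sentence of the lemma.

Next we change variables using \eqref{eq:transplant}, and move $\chi_2$ from $\bv_\star$ to $\wt\bw$ at an exponentially small cost. This gives
\[
\fa(\bb,\bw)+\frac{4\mu}{\pi h_0^4}I(\bw)=\frac\mu{h_0}\Lambda(\chi_2\wt\bw)+O\big(\eps^{-1}\norm\bw_*\big)\,.
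\]
Apply \eqref{eq:Lambda} to $\chi_2\wt\bw$ with $\tau=\eps$. Since $\div\bw=0$ and $e^{-cz}$ is exponentially small on the support of $\chi_2'$, the first and third terms are $\lesssim\eps^{1/2}\norm{\wt\bw}_{H^1(Z')}\lesssim\norm\bw_*$. The second is $h_0^{-2}\abs{Q_{\bw}(0)}\lesssim\norm\bw_{\bm V}$, by \eqref{eq:Qw}. The fourth is $\lesssim\eps^{-3/2}\norm\bw_\Gamma\le\norm\bw_{\bm V}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Energy estimate}
Apply Lemma \ref{lem:lift} with $(\gamma,\psi,\phi)=(p,q,0)$, for which $\N\lesssim\eps^3$ by Lemma \ref{lem:reduced}. We obtain a divergence-free field $\W_F+\bv_0\in\bm V$ with wall flux $\chi g$, where
\begin{equation}\label{eq:F}
F(s)=\int_{\Gamma_{>s}}\chi g\,,\qquad N(F)+\norm{\bv_0}_*\lesssim\eps^3\,,\qquad \abs{F-Q}\lesssim\eps^7\,,\qquad \norm{(F-Q)/t}\lesssim\eps^6\,.
\end{equation}
The last two bounds hold because $(F-Q)_s$ is $O(\eps^5)$ and is supported in $\{t<2\eps^2\}$. In particular, $F(0)\asymp\eps^4/\Lg$. Set
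\[
\wh\bu=\bu^\eps-\big(\W_F+\bv_0+F(0)\bb\big)\,,\qquad \wh q=q^\eps-q\,.
\]

\begin{proposition}[First-order estimate]\label{prop:energy}
We have $\norm{\wh\bu}_{\bm V}+\eps^2\norm{\nabla\wh q}_\Omega\lesssim\eps^3$.
\end{proposition}

\begin{proof}
Let $\bw\in\bm V$ be divergence-free. The inlet terms in \eqref{eq:pois1} and Lemma \ref{lem:b} cancel, so
\[
\fa\big(\W_F+\bv_0+F(0)\bb,\bw\big)=\fp(F,Q_{\bw})+O\big(\eps^3\norm\bw_{\bm V}\big)\,.
\]
By \eqref{eq:F} and \eqref{eq:Qw}, $\abs{\fp(F-Q,Q_{\bw})}\lesssim\eps^4\norm\bw_{\bm V}$. By \eqref{eq:Q},
\[
\fp(Q,Q_{\bw})=-\int_0^1p_sQ_{\bw}=Q_{\bw}(0)-\int_\Gamma p\,\bw\cdot\bn\,.
\]
Subtracting from \eqref{eq:W1}, we find
\[
\fa(\wh\bu,\bw)+\int_\Gamma\big(K^{-1}\wh\bu\cdot\bn+\wh q\big)\,\bw\cdot\bn=\int_\Gamma(1-\chi)(p-q)\,\bw\cdot\bn+O\big(\eps^3\norm\bw_{\bm V}\big)\,.
\]
The integral on the right is $\lesssim\abs{\Gamma_\tip}^{1/2}\norm{\bw\cdot\bn}_\Gamma\lesssim\eps^{7/2}\norm\bw_{\bm V}$. Similarly, \eqref{eq:W2}, the 3D-1D weak form and Lemma \ref{lem:trace} give
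\[
\zeta\eps^4\norm{\nabla\wh q}_\Omega^2-\int_\Gamma\wh q\,\wh\bu\cdot\bn=-\int_\Gamma(1-\chi)g\,\wh q=O\big(\eps^6\norm{\nabla\wh q}_\Omega\big)\,.
\]
Take $\bw=\wh\bu$ and add the two identities. The coupling terms cancel, and Young's inequality finishes the proof.
\end{proof}

Let $\bu_1=\bu^\eps-\W_F=F(0)\bb+\bv_0+\wh\bu$. By Proposition \ref{prop:energy}, \eqref{eq:I} and Lemma \ref{lem:b},
\begin{equation}\label{eq:u1}
\norm{\bu_1}_*\lesssim\eps^{5/2}\Lg^{-1}\,,\qquad I(\bu^\eps)=-2\lambda h_0Q(0)+O(\eps^{11/2})\,,\qquad \norm{\bu^\eps\cdot\bn-g}_\Gamma\lesssim\eps^{9/2}\,.
\end{equation}

\subsection{Poiseuille's law for the 3D-3D solution}
Let $Q^\eps=Q_{\bu^\eps}$. We associate with the 3D-3D solution the 1D pressure
\[
P(s)=P_0-\frac{8\mu}\pi\int_0^s\frac{Q^\eps}{h^4}\,,\qquad P_0=1-\frac{4\mu}{\pi h_0^4}I(\bu^\eps)\,.
\]
It lies in $\mathcal H^a$ by \eqref{eq:Qw} and \eqref{eq:hardy}. By \eqref{eq:Q}, \eqref{eq:u1} and Lemma \ref{lem:reduced},
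\begin{equation}\label{eq:P0}
P_0=1+\vartheta+O(\eps^{3/2})\,,\qquad \vartheta=\frac{8\mu\lambda}{\pi h_0^3}Q(0)=\big(c_0+O(\Lg^{-1/2})\big)\frac\eps\Lg\,.
\end{equation}
The next estimate says that $P$ approximates both the interior pressure and the normal stress on the wall.

\begin{proposition}[Residual of the 1D pressure]\label{prop:dual}
For any data as in Lemma \ref{lem:lift},
\[
\Big|\int_\Gamma(\Pi^\eps-P)\,g^*-\int_\V(p^\eps-P)\,\phi\Big|\lesssim\eps^{5/2}\Lg^{-1}\N\,.
\]
\end{proposition}

\begin{proof}
Let $\bw=\W_G+\bv$ be the lift. We expand $\fa(\bu^\eps,\bw)=\fa(\W_F+\bu_1,\W_G+\bv)$ into four terms. Recall that $Q_{\bv}=0$, $Q_{\bu_1}=Q^\eps-F$ and $I(\bu_1)=I(\bu^\eps)$. Lemma \ref{lem:pois} gives
\begin{align*}
\fa(\W_F,\W_G)&=\fp(F,G)+O(\eps^3\N)\,,\\
\fa(\bu_1,\W_G)&=\fp(Q^\eps-F,G)+\frac{4\mu}{\pi h_0^4}G(0)I(\bu^\eps)+O(\norm{\bu_1}_*\N)\,,\\
\fa(\W_F,\bv)&=\frac{4\mu}{\pi h_0^4}F(0)I(\bv)+O(\eps^3\N)\,,
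\end{align*}
and $\fa(\bu_1,\bv)=O(\norm{\bu_1}_*\N)$. By \eqref{eq:I} and \eqref{eq:u1}, the term containing $I(\bv)$ and all the remainders are $O(\eps^{5/2}\Lg^{-1}\N)$. Up to an error of this size, \eqref{eq:W1} shows that $\int_\Gamma\Pi^\eps g^*-\int_\V p^\eps\phi$ equals
\[
P_0G(0)-\fp(Q^\eps,G)=P_0G(0)+\int_0^1P_sG=-\int_0^1PG_s=\int_\Gamma Pg^*-\int_\V P\phi\,.\qedhere
\]
\end{proof}

\subsection{Error estimate}
\emph{Exterior pressure.} Let $(\gamma,\psi)=(P-P_0p,\,q^\eps-P_0q)$, so that $\gamma(0)=0$. By the definition of $P$,
\[
\frac\pi{8\mu}\int_0^1h^4P_s\gamma_s=-\int_0^1Q^\eps\gamma_s=-\int_\Gamma(\bu^\eps\cdot\bn)\,\gamma\,.
\]
Together with \eqref{eq:W2} and the 3D-1D weak form, this gives the identity
\begin{equation}\label{eq:identity}
\D((\gamma,\psi),(\gamma,\psi))=\D((P,q^\eps),(\gamma,\psi))=K\int_\Gamma(P-\Pi^\eps)(\gamma-\psi)\,.
\end{equation}
We split the last integral using $\chi$ and $1-\chi$. For the data $(\gamma,\psi,0)$, \eqref{eq:pairs} gives $\N\lesssim\eps^3\Lg^{1/2}\norm{(\gamma,\psi)}_\D$. By Proposition \ref{prop:dual}, the part containing $\chi$ is therefore $\lesssim\eps^{11/2}\norm{(\gamma,\psi)}_\D$.

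For the other part, write
\[
P-\Pi^\eps=(P-p)-\wh q-K^{-1}(\bu^\eps\cdot\bn-g)\,.
\]
By \eqref{eq:u1}, $\norm{(Q^\eps-Q)_s}\lesssim\eps^5$. Then \eqref{eq:hardy} gives $\norm{a^2(P-p)_s}\lesssim\eps$, and with \eqref{eq:P0} also $\norm{P-p}\lesssim\eps$. Hence $\norm{P-p}_{\Gamma_\tip}\lesssim\eps^2$. Lemma \ref{lem:trace} and Proposition \ref{prop:energy} give $\norm{\wh q}_{\Gamma_\tip}\lesssim\eps^2$. Using \eqref{eq:u1} once more, we get $\norm{P-\Pi^\eps}_{\Gamma_\tip}\lesssim\eps^{3/2}$. By \eqref{eq:pairs}, the part containing $1-\chi$ is also $\lesssim\eps^{11/2}\norm{(\gamma,\psi)}_\D$.

The left side of \eqref{eq:identity} is comparable to $\eps^4\norm{(\gamma,\psi)}_\D^2$. Therefore
\begin{equation}\label{eq:ext}
\norm{P-P_0p}+\norm{(P-P_0p,\,q^\eps-P_0q)}_\D\lesssim\eps^{3/2}\,.
\end{equation}

\emph{Interior pressure.} Apply Proposition \ref{prop:dual} with $\gamma=\psi=0$ and $\phi=(p^\eps-P){\bf 1}_{\{s<s_*\}}$. Combined with \eqref{eq:ext}, it yields
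\begin{equation}\label{eq:int}
\norm{p^\eps-P_0p}_{\V\cap\{s<s_*\}}\lesssim\eps^{5/2}\,.
\end{equation}
Only the last cell remains. Since $\abs{\V_\tip}\asymp\abs{\V_{n-1}}\asymp\eps^6$ and $p$ is bounded, $\norm{P_0p}_{\V_\tip}\lesssim\eps^3$. So $\norm{p^\eps}_{\V_{n-1}}\lesssim\eps^{5/2}$ by \eqref{eq:int}. Let $\bar p$ be the mean of $p^\eps$ over $\V_\tip$. Testing \eqref{eq:W1} with the field that Lemma \ref{lem:div} provides on $\V_\tip$, we get
\[
\norm{p^\eps-\bar p}_{\V_\tip}\lesssim\norm{\nabla\bu^\eps}_{\V_\tip}\le\norm{\bu_1}_*+\norm{\nabla\W_F}_{\V_\tip}\lesssim\eps^{5/2}\,.
\]
Here we used $N(F)\lesssim\eps^3$, and that $\abs F\lesssim\eps^7$ on $[s_{n-1},1]$. Restricting to $\V_{n-1}$ bounds $\bar p$, and so $\norm{p^\eps}_{\V_\tip}\lesssim\eps^{5/2}$. Thus \eqref{eq:int} holds on all of $\V$.

Since $\abs\V\asymp\eps^2$, estimates \eqref{eq:P0}, \eqref{eq:ext} and \eqref{eq:int} prove \eqref{eq:expansion}. By Lemma \ref{lem:reduced}, $\abs\V^{-1/2}\norm p_\V=1+O(\Lg^{-1/2})$ and $\norm{\nabla q}_\Omega=\sqrt{2\pi/\Lg}\,(1+O(\Lg^{-1/2}))$. Multiplying these by $\vartheta$ and using \eqref{eq:expansion} gives \eqref{eq:sharp}.\qed

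\section{Proof of Theorem \ref{thm:1D}}\label{sec:1D}

\subsection{Properties of the 1D model}
The reflected centerline is $C^{1,1}$ and satisfies $\abs{\X(s)-\X(\sigma)}\asymp\abs{s-\sigma}$. Extend $a$ and $\ell$ evenly to $[-1,1]$. Write $\varphi^+$ and $\varphi^-$ for the even and odd extensions of a function $\varphi$ on $(0,1)$. For $\bx=\X(s)+h\be_r\in\Gamma$ and $\abs\sigma<1$, put
\[
\bm R=\bx-\X(\beta\sigma)\,,\qquad R=\abs{\bm R}\,,\qquad \varrho=\abs{s-\sigma}+\ell(s)\,.
\]
We have $\abs{\ell(s)^2-\ell(\sigma)^2}\lesssim\eps^2\abs{s-\sigma}$ and $\ell\ge\eps^2$. So $\ell$ is uniformly Lipschitz, $\ell(\sigma)\lesssim\varrho$, and $\varrho(s,\sigma)\asymp\varrho(\sigma,s)$. By Schur's test, the kernel $\varrho^{-1}$ defines an operator of norm $\lesssim\Lg$ on $L^2$.

Since $\be_r\perp\X_s(s)$, we have
\begin{equation}\label{eq:R1}
\be_r\cdot\bm R=h+O(\abs{s-\beta\sigma}^2)\,,\qquad R^2=\abs{\X(s)-\X(\beta\sigma)}^2+h^2+O(\eps\abs{s-\beta\sigma}^2)\,.
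\end{equation}
Either $t\ge\eps^2/4$ or $s-\beta\sigma\ge\eps^2/4$, so $\abs{s-\beta\sigma}+h\gtrsim\eps^2$. It follows that
\begin{equation}\label{eq:R2}
R\asymp\varrho\,,\qquad R^2=\abs{\X(s)-\X(\sigma)}^2+\ell(s)^2+O(\eps\varrho^2+\eps^2\varrho)\,.
\end{equation}
Define
\[
\K^\pm\varphi(s)=\int_{-1}^1k(s,\sigma)\varphi^\pm(\sigma)\,d\sigma\,,\qquad k=\frac1{8\pi^2}\int_0^{2\pi}\frac{d\theta}R\,.
\]
These operators have norm $\lesssim\Lg$ on $L^2(0,1)$. The function $\K^+f$ is the $\theta$-average of $q\SB$ on $\Gamma$, so \eqref{eq:1D} becomes
\begin{equation}\label{eq:f}
\frac f{2\pi\omega a}+\K^+f=p\SB\,,\qquad \eta a^4p\SB_s=-\int_s^1f\,.
\end{equation}
There is no constant of integration in the second equation, because $a^2p\SB_s\in L^2$.

\begin{lemma}[Almost positivity]\label{lem:pos}
For $\varphi$ with $a^{-1/2}\varphi\in L^2$, we have $\int_0^1\varphi\,\K^\pm\varphi\ge-C\eps\Lg\norm{a^{-1/2}\varphi}^2$.
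\end{lemma}

\begin{proof}
Let $R_0^2=\abs{\X(s)-\X(\sigma)}^2+\frac12\ell(s)^2+\frac12\ell(\sigma)^2$. The classical formula $R_0^{-1}=\frac2{\sqrt\pi}\int_0^\infty e^{-u^2R_0^2}\,du$ and the positive definiteness of the Gaussian show that $R_0^{-1}$ is a positive semidefinite kernel on $(-1,1)$. It is invariant under $(s,\sigma)\mapsto(-s,-\sigma)$, so
\[
\int_0^1\!\!\int_{-1}^1\frac{\varphi(s)\varphi^\pm(\sigma)}{R_0}\,d\sigma\,ds=\frac12\int_{-1}^1\!\int_{-1}^1\frac{\varphi^\pm(s)\varphi^\pm(\sigma)}{R_0}\,d\sigma\,ds\ge0\,.
\]
By \eqref{eq:R2}, $\abs{R^{-1}-R_0^{-1}}\lesssim\eps\varrho^{-1}+\eps^2\varrho^{-2}$. This bound is symmetric in $s$ and $\sigma$ up to constants, and its integral in $\sigma$ is $\lesssim\eps\Lg/a(s)$. The inequality $2\abs{\varphi(s)\varphi(\sigma)}\le\varphi(s)^2+\varphi(\sigma)^2$ completes the proof.
\end{proof}

Related bounds, with the weights $a^{-1/2}$ and $a^{3/2}$, appear in \cite[Theorem 1.2]{OS1}. We need the following stronger weights.

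\begin{lemma}[Estimates for the 1D density]\label{lem:f}
The 1D model has a unique solution, and
\[
\norm f+\norm{p\SB}_{\mathcal H^a}\lesssim1\,,\qquad \norm{f/a}\lesssim\Lg\,,\qquad \norm{af_s}\lesssim\Lg^2\,.
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:f} by $f$ and integrating gives
\[
\frac{\norm{a^{-1/2}f}^2}{2\pi\omega}+\int_0^1f\,\K^+f+\eta\norm{a^2p\SB_s}^2=\int_0^1f\,.
\]
By Lemma \ref{lem:pos}, the left side is a coercive form in $\norm{a^{-1/2}f}$. This gives existence and uniqueness by the Lax--Milgram lemma, as well as the first bound. The second bound then follows from \eqref{eq:f}.

For fixed $\eps$ we have $\abs{\p_sk}\le C_\eps/a$, so \eqref{eq:f} shows that $af_s\in L^2$. Also $f$ is bounded, since $(f^2)_s\in L^1$. Let $\nu(s)=1-s^2\asymp a^2$ and $\varphi=\nu f_s$. We differentiate \eqref{eq:f}, multiply by $\nu$, and integrate by parts in $\sigma$:
\begin{equation}\label{eq:phi}
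\frac\varphi{2\pi\omega a}+\frac1\beta\K^-\varphi=\nu p\SB_s+\frac{\nu a'f}{2\pi\omega a^2}-\int_{-1}^1\Big[\nu(s)\p_sk+\frac1\beta\p_\sigma\big(\nu(\sigma)k\big)\Big]f^+\,d\sigma\,.
\end{equation}
We claim that the bracket is $O(\varrho^{-1})$. It equals
\[
\nu(s)(\p_s+\beta^{-1}\p_\sigma)k+\beta^{-1}\big(\nu(\sigma)-\nu(s)\big)\p_\sigma k+\beta^{-1}\nu'(\sigma)k\,.
\]
The last two terms are $O(\varrho^{-1})$, because $\abs{\p_\sigma k}\lesssim\varrho^{-2}$. For the first, \eqref{eq:R1} gives
\[
\tfrac12(\p_s+\beta^{-1}\p_\sigma)R^2=\bm R\cdot\big(m\et(s)+h'\be_r-\X_s(\beta\sigma)\big)=hh'+O\big((1+\abs{h'})\varrho^2\big)\,.
\]
Since $\nu\abs{hh'}\lesssim h^2$ and $\nu\abs{h'}\lesssim1$, this is $O(\varrho^2)$ after multiplication by $\nu(s)$. Dividing by $R^3$ proves the claim.

The right side of \eqref{eq:phi} therefore has $L^2$ norm $\lesssim1+\norm{f/a}+\Lg\norm f\lesssim\Lg$. Testing with $\varphi$ and using Lemma \ref{lem:pos} gives $\norm\varphi\lesssim\Lg$. Returning to \eqref{eq:phi}, we obtain $\norm{\varphi/a}\lesssim\Lg^2$.
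\end{proof}

\subsection{Boundary residuals}
On $\Gamma$, define
\[
r_1=\frac{\omega\J}\eps(p\SB-q\SB)-\frac f{2\pi}\,,\qquad r_2=-\J\p_{\bn}q\SB-\frac f{2\pi}\,.
\]

\begin{lemma}[Residuals of the 1D model]\label{lem:res}
We have $\norm{r_1}_\circ\lesssim\eps\Lg$ and $\norm{r_2}_\circ\lesssim\eps\Lg^3$.
\end{lemma}

\begin{proof}
By \eqref{eq:R1}, $R^{-1}$ differs from its $\theta$-average by $O(\eps\varrho^{-1})$. Hence $\norm{q\SB-\K^+f}_\circ\lesssim\eps\Lg$. By \eqref{eq:f},
\[
r_1=\Big(\frac\J\eps-a\Big)\frac f{2\pi a}+\frac{\omega\J}\eps(\K^+f-q\SB)\,,
\]
and $\abs{\J/\eps-a}\lesssim\eps$. The first bound follows from Lemma \ref{lem:f}.

Next, write $\ell=\ell(s)$. By \eqref{eq:coords} and \eqref{eq:R1}, $\bm R\cdot\J\bn=\ell^2+O(\eps\varrho^2+\eps^2\varrho)$. Also $\abs{\X(s)-\X(\sigma)}^2=(s-\sigma)^2+O(\varrho^3)$. With \eqref{eq:R2}, we obtain
\[
-\J\p_{\bn}q\SB=\int_{-1}^1\frac{\bm R\cdot\J\bn}{4\pi R^3}f^+\,d\sigma=\int_{-1}^1\big(k_0+O(\eps\varrho^{-1}+\eps^2\varrho^{-2})\big)f^+\,d\sigma\,,
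\]
where $k_0=\frac1{4\pi}\ell^2((s-\sigma)^2+\ell^2)^{-3/2}$. Since $\eps a(\sigma)\lesssim\varrho$, the error term is at most $C\eps\int\varrho^{-1}\abs{f^+/a}\,d\sigma$. Its norm is $\lesssim\eps\Lg^2$.

It remains to compare $\int k_0f^+d\sigma$ with $f/2\pi$. We have $k_0\lesssim\varrho^{-1}$ and $\norm{(1-\chi)f}\lesssim\eps\norm{f/a}$. So, at a cost of $O(\eps\Lg^2)$, we may replace $f^+$ by $f_1=(\chi f)^+$, extended by zero to $\R$. Now $\int_\R k_0\,d\sigma=1/2\pi$, and the mass of $k_0$ at distance more than $\abs{s-\sigma}$ from $s$ is $O(\ell(s)^2\varrho^{-2})$. Moreover $\ell(s)^2\le\ell(\sigma)^2+C\eps^2\abs{s-\sigma}\lesssim\ell(\sigma)\varrho$. Therefore
\[
\Big|\int_\R k_0f_1\,d\sigma-\frac{f_1(s)}{2\pi}\Big|\lesssim\int_{-1}^1\frac{\ell(\sigma)\abs{f_1'(\sigma)}}\varrho\,d\sigma\,.
\]
Finally, $\norm{\ell f_1'}\lesssim\eps(\norm{af_s}+\norm{f/a})\lesssim\eps\Lg^2$. So the right side has norm $\lesssim\eps\Lg^3$.
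\end{proof}

\subsection{Error estimate}
\emph{Pressures.} The function $q\SB$ is harmonic in $\Omega$, even in $z$, and decays like $\abs\bx^{-1}$. Let $(\gamma,\psi)=(p\SB-p,q\SB-q)$. Integration by parts gives
\[
\D((\gamma,\psi),(\gamma,\psi))=\D((p\SB,q\SB),(\gamma,\psi))=\zeta\eps^4\int_0^1\!\!\int_0^{2\pi}\big(r_1(\gamma-\psi)+r_2\psi\big)\,d\theta\,ds\,.
\]
Lemma \ref{lem:res} and \eqref{eq:pairs} now yield \eqref{eq:1Da}. With Theorem \ref{thm:main}, this gives the upper bound in \eqref{eq:1Db}.

For the lower bound, let $\gamma_1=(1+\vartheta)p-p\SB$. Then $\gamma_1(0)=\vartheta\asymp\eps/\Lg$ and $\norm{\gamma_1}_{H^1(0,1/2)}\lesssim\eps\Lg^{7/2}$. The inequality $\gamma_1(0)^2\lesssim\norm{\gamma_1}_{L^2(0,1/2)}\norm{\gamma_1}_{H^1(0,1/2)}$ gives $\norm{\gamma_1}_{L^2(0,1/2)}\gtrsim\eps\Lg^{-11/2}$. We conclude by \eqref{eq:expansion}.

\emph{Velocity.} Let $Q\SB=-\frac\pi{8\mu}h^4p\SB_s=\zeta\eps^4\int_s^1f$ and $G=\phi_\eps Q\SB$. Then \eqref{eq:U} reads
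\[
\bm U=\W_G+U_r\be_r\,,\qquad U_r=\frac1{2\pi}\p_s\big(G\,(r^3h^{-4}-2rh^{-2})\big)\,.
\]
Since $\abs{\phi_\eps^{(j)}}\lesssim t^{-j}$, Lemma \ref{lem:f} and \eqref{eq:hardy} give $N(G)\lesssim\eps^3\Lg$ and $\norm{aG_{ss}}\lesssim\eps^4\Lg^2$. On the support of $G$ we have $a\gtrsim\eps$, and \eqref{eq:h} applies. Hence
\[
\norm{U_r\be_r}_*\lesssim N(G)+\norm{G_{ss}}\lesssim\eps^3\Lg^2\,.
\]
By \eqref{eq:1Da}, $\norm{(Q-Q\SB)/t}\lesssim\eps^5\Lg^{7/2}$. Write $F-G=(F-Q)+(1-\phi_\eps)Q+\phi_\eps(Q-Q\SB)$. Using \eqref{eq:F} and Lemma \ref{lem:reduced} for the first two terms, we get
\[
\norm{(F-G)/h^2}\lesssim\eps^4+\eps^{10/3}+\eps^3\Lg^{7/2}\,.
\]
Now \eqref{eq:WG} and Proposition \ref{prop:energy} give
\[
\norm{\bu^\eps-\bm U-F(0)\bb}_*\lesssim\eps^3\Lg^{7/2}\,.
\]
On the other hand, $F(0)\norm{\nabla\bb}_\V\asymp\eps^{-1}F(0)\norm\bb_\V\asymp\eps^{5/2}/\Lg$ by Lemma \ref{lem:b}. This proves \eqref{eq:1Dc}.

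\emph{Wall flux.} On $\Gamma$ we have $\J\,\bm U\cdot\bn=-mG_s/2\pi$. With $g\SB=K(p\SB-q\SB)$, the definition of $r_1$ gives
\[
\bm U\cdot\bn-g=(m\phi_\eps-1)g-\frac{m\phi_\eps'Q}{2\pi\J}+m\phi_\eps(g\SB-g)-\frac m\J\Big(\zeta\eps^4\phi_\eps r_1+\frac{\phi_\eps'}{2\pi}(Q\SB-Q)\Big)\,.
\]
The first two terms are $O(\eps^3)$ on $\Gamma\cap\{t<2\eps^{4/3}\}$, which has area $O(\eps^3)$, and they are $O(\eps^4)$ elsewhere. So their norm in $L^2(\Gamma)$ is $O(\eps^{9/2})$. The third has norm $\lesssim\eps^{9/2}\Lg^{7/2}$ by \eqref{eq:1Da}. Since $\J\gtrsim\eps^{5/3}$ on the support of $\phi_\eps$, the last has norm $\lesssim\eps^{-5/6}\eps^5\Lg^{7/2}$. Together with \eqref{eq:u1} and $\abs\Gamma\asymp\eps$, this proves \eqref{eq:1Dd}.\qed

\section{Proof of Theorem \ref{thm:bounded}}\label{sec:bounded}
Constant pressures solve both systems, so we may take $p_0=1$ and $p_1=0$. The right side of \eqref{eq:W1} is then unchanged, and the 3D-1D test functions now satisfy $\gamma(0)=\gamma(1)=0$. The 3D-3D system is solved by the Lax--Milgram lemma for divergence-free velocities with $\int_\Gamma\bu^\eps\cdot\bn=0$ and for $q^\eps$ modulo constants. This constant and $p^\eps$ are then recovered as Lagrange multipliers.

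We repeat sections \ref{sec:prelim}--\ref{sec:main} with $s_*=1$, $\chi\equiv1$, cells of length $\asymp\eps$, and $1$ in place of the weight $t$. There are no tip terms. Every $G\in H^1(0,1)$ is admissible, and \eqref{eq:WG} holds with $N(G)=\eps^{-1}\norm G_{H^1}$. Let $h_1=h(1)$, $I_0=I$ and $I_1(\bw)=\int_{D_1}\by\cdot\bw\,dy$. The changes are as follows.

\emph{Preliminaries.} Lemma \ref{lem:trace} is not needed, since now $\norm{\gamma-\psi}_\circ\lesssim\norm{(\gamma,\psi)}_\D$. For divergence-free $\bw$, \eqref{eq:Qw} is replaced by $\norm{Q_{\bw}}_{H^1}\lesssim\eps^2\norm\bw_{\bm V}$, which holds because $\norm{Q_{\bw}}\lesssim\eps\norm\bw_\V$. Truncation again gives $0\le p,q\le1$. We define $Q$ by \eqref{eq:Q}, so that $Q_s=-\int_0^{2\pi}g\J\,d\theta$. Testing with $(0,1)$ gives $Q(0)=Q(1)$. Testing with $(p-1+s,q)$ shows that $Q(0)$ is the minimum of the quadratic form. This minimum is $\lesssim\eps^4$ by comparison with $(1-s,0)$, and it is $\gtrsim\eps^4$ because $p$ drops by $1$.

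\emph{Stokes residuals.} The integration by parts in Lemma \ref{lem:pois} has a second boundary term. The inlet term in \eqref{eq:pois1} becomes
\[
\frac{4\mu}\pi\big(h_0^{-4}G(0)I_0(\bw)-h_1^{-4}G(1)I_1(\bw)\big)\,.
\]
In Lemma \ref{lem:lift} we may add any constant $G(1)$ to $G$, if we add $\abs{G(1)}/\eps$ to $\N$. Lemma \ref{lem:b}, applied to the vessel and to its reversal, gives correctors $\bb^0$ and $\bb^1$ at the two ends.

\emph{Energy estimate.} We lift $(p,q,0)$ with $F=Q$ and use the ansatz $\W_Q+\bv_0+Q(0)\bb^0-Q(1)\bb^1$. Both end terms cancel, and the proof of Proposition \ref{prop:energy} applies. In place of \eqref{eq:u1} and \eqref{eq:P0}, we get $\norm{\bu_1}_*\lesssim\eps^{5/2}$ and
\[
P_i:=p_i-\frac{4\mu}{\pi h_i^4}I_i(\bu^\eps)=p^\sharp(i)+O(\eps^{3/2})\,,\qquad i=0,1\,.
\]

\emph{Error estimate.} Define $P$ from $P_0$ as before. The computation in Proposition \ref{prop:dual} now gives
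\[
\Big|\int_\Gamma(\Pi^\eps-P)g^*-\int_\V(p^\eps-P)\phi-\big(P(1)-P_1\big)G(1)\Big|\lesssim\eps^{5/2}\N\,.
\]
Taking $g^*=\phi=0$ and $G\equiv\eps^4$ yields $\abs{P(1)-P_1}\lesssim\eps^{3/2}$. Taking $g^*=0$, $G(1)=0$ and $\phi=p^\eps-P$ yields $\norm{p^\eps-P}_\V\lesssim\eps^{5/2}$. Next, let $(\gamma,\psi)$ be the difference between $(P,q^\eps)$ and the 3D-1D solution with end values $P(0),P(1)$. Then \eqref{eq:identity} holds. Taking $g^*=K(\gamma-\psi)$ and $\phi=G(1)=0$ yields $\norm{(\gamma,\psi)}_\D\lesssim\eps^{3/2}$.

The 3D-1D solution with end values $\alpha_0,\alpha_1$ is $(\alpha_1,\alpha_1)+(\alpha_0-\alpha_1)(p,q)$. So the bounds above give $\mathsf d(p^\sharp,q^\sharp)\lesssim\eps^{3/2}$, and then $\mathsf d(p,q)\lesssim\eps$. Finally, $p^\sharp-p$ has $H^1$ norm $\lesssim\eps$, and its value at $s=0$ is $8\mu\lambda Q(0)/(\pi h_0^3)\asymp\eps$. The interpolation inequality used for $\gamma_1$ in section \ref{sec:1D} gives $\norm{p^\sharp-p}\gtrsim\eps$. Hence $\mathsf d(p,q)\gtrsim\eps$.\qed

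\appendix
\section{Inequalities}\label{sec:app}

\subsection{Interior inequalities}
We prove Lemmas \ref{lem:korn} and \ref{lem:div}. For $j<n$, the coordinates $(y/h(s),\,(s-s_j)/(s_{j+1}-s_j))$ map $\V_j$ onto $D\times(0,1)$. For $j\in\{n-1,n\}$, the coordinates $(y/h(s_j),\,h(s)^2/h(s_j)^2)$ map $\V_{>s_j}$ onto $\{\abs Y^2<z<1\}$. After rescaling by $\ell(s_j)$, these maps are uniformly bi-Lipschitz, by \eqref{eq:h} and the last condition in \eqref{eq:radius}.

The scale-invariant Poincar\'e and trace inequalities therefore hold uniformly on all these sets. Summing the trace inequalities over the cells gives the first inequality of Lemma \ref{lem:korn}.

The sets are also John domains with a uniform constant. We use two facts about a bounded John domain $\mathcal C$, in which $C$ depends only on the John constant \cite{ADM,DRS}:
\begin{itemize}
\item Every $\phi\in L^2(\mathcal C)$ of mean zero equals $\div\bv$ for some $\bv\in H^1_0(\mathcal C)^3$ with $\norm{\nabla\bv}_{\mathcal C}\le C\norm\phi_{\mathcal C}$.
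\item For every $\bw\in H^1(\mathcal C)^3$ there is a rigid motion $\bm\rho$ with $\norm{\nabla(\bw-\bm\rho)}_{\mathcal C}\le C\norm{\E(\bw)}_{\mathcal C}$.
\end{itemize}
The first fact and the Poincar\'e inequality give Lemma \ref{lem:div}.

Apply the second fact on $\V_j$, choosing $\bm\rho$ so that $\bw-\bm\rho$ has mean zero. Let $\Gamma_j$ be the wall of $\V_j$, and write $\ell=\ell(s_j)$. Then
\[
\norm{\nabla(\bw-\bm\rho)}_{\V_j}+\ell^{-1}\norm{\bw-\bm\rho}_{\V_j}+\ell^{-1/2}\norm{\bw-\bm\rho}_{\Gamma_j}\lesssim\norm{\E(\bw)}_{\V_j}\,.
\]
The mean of $\abs{\bm\rho}^2$ over a circle with center $\bx_0$ and radius $h$ is at least $\abs{\bm\rho(\bx_0)}^2+h^2\abs{\nabla\bm\rho}^2/4$. A fixed proportion of $\Gamma_j$ consists of circles with $h\asymp\ell$. Hence
\[
\norm{\nabla\bm\rho}_{\V_j}+\ell^{-1}\norm{\bm\rho}_{\V_j}\lesssim\ell^{-1/2}\norm{\bm\rho}_{\Gamma_j}\lesssim\norm{\E(\bw)}_{\V_j}+\ell^{-1/2}\norm\bw_{\Gamma_j}\,.
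\]
Squaring and summing over $j$ gives the second inequality of Lemma \ref{lem:korn}. The final assertion follows since $\ell\ge\eps^2$.\qed

\subsection{Exterior traces}
We prove Lemma \ref{lem:trace}. Let $T'=\{0<s\le1+r_0/2,\ r\le r_0/2\}$. The Sobolev inequality on the fixed Lipschitz domain $\R^3_+\setminus T'\subset\Omega$ gives $\norm\psi_{T\setminus T'}\lesssim\norm{\nabla\psi}_\Omega$. Let $0\le\chi_0\le1$ be a fixed cutoff that equals $1$ on $T'$ and vanishes near $\{r=r_0\}$ and $\{s=1+r_0\}$. Then $\psi_0=\chi_0\psi$ satisfies $\norm{\nabla\psi_0}_\Omega\lesssim\norm{\nabla\psi}_\Omega$.

On $\Gamma$ we have $\abs\psi\le\int_h^{r_0}\abs{\p_r\psi_0}\,dr$. Since $\log a$ is integrable and $m=1+O(r)$,
\[
\int_0^1\!\!\int_0^{2\pi}\!\!\int_h^{r_0}\frac{dr\,d\theta\,ds}{rm}=2\pi\Lg+O(1)\,.
\]
The term of $\p_r\psi_0$ containing $\p_r\chi_0$ contributes $O(\norm{\nabla\psi}_\Omega)$, and the Cauchy--Schwarz inequality applied to the other term gives the third inequality. For $s\le s_*$ we have $h\gtrsim\eps^2$, so $\psi^2\lesssim\Lg\int_h^{r_0}\abs{\p_r\psi_0}^2\,r\,dr$. This proves the first inequality on $\Gamma\cap\{s\le s_*\}$.

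For the tip, we work in the coordinates $(y,s)$ and use rays from the point $(0,\bar s)$, where $\bar s=1-3\eps^2$. Such a ray meets $\Gamma_\tip$ at a distance $d\asymp\eps^2$. Beyond that point $r$ and $s$ do not decrease while $h$ decreases, so the ray stays outside $\V$. Integrating along it gives
\[
\psi^2\le\frac1d\int_d^\infty\abs{\nabla_{y,s}\psi_0}^2\,u^2\,du\,.
\]
By \eqref{eq:radius}, the element of solid angle on $\Gamma_\tip$ is
\[
d^{-3}\big(h^2-(s-\bar s)hh'\big)\,d\theta\,ds\asymp\eps^{-2}\,d\theta\,ds\,.
\]
Integrating over the rays, we find $\iint_{\{t<2\eps^2\}}\psi^2\,d\theta\,ds\lesssim\norm{\nabla\psi}_\Omega^2$. This completes the first inequality. It also proves the second, since $\J\asymp\eps^2$ on $\Gamma_\tip$.\qed

\end{document}
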